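# Exact fluctuation ratios of reaction-diffusion systems: when the Crooks relation holds and how it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** The driving entropy production φ remains defined when microscopic reversibility is broken, but it need not obey the Crooks relation. We show that for almost every protocol the single number φ determines the whole history of a coarse-grained state. This yields a necessary and sufficient condition for the Crooks relation in any finite irreducible Markov chain whose rates are rational in the control parameter. We use it to decide the relation for the seven reaction-diffusion models of Dorosz and Pleimling, on every ring of at least three sites and for all positive rates. For fast diffusion and short protocols we derive the fluctuation ratio explicitly, including the positions and heights of its oscillations. For a weak ramp in a large system with $k$-particle annihilation, the deviation from the Crooks relation is a sawtooth with the rate-independent slope $(k-1)(7k+2)/(3k)$.

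## I. Introduction

Fluctuation relations are among the few exact statements that survive far from equilibrium. Under detailed balance, the distributions of the dissipated work in a process and in its reverse satisfy the Crooks relation [1]

$$P_F(\phi)=e^{\phi}P_R(-\phi).\tag{1}$$

For transitions between nonequilibrium steady states, the dissipated work is replaced by the Hatano–Sasa functional φ [2], also called the driving entropy production [3]. It satisfies (1) if the reversed process uses the dual dynamics, in which all stationary currents are inverted [4–6]. Reversing a protocol does not produce the dual dynamics, however. This paper concerns the ratio obtained with the same physical dynamics in both directions.

Dorosz and Pleimling [7,8] computed this ratio numerically for small reaction-diffusion systems. For pair and triplet annihilation they found oscillations around $e^\phi$, which they traced to trajectories with one reaction. For coalescence they found deviations that looked random. They conjectured that oscillations appear whenever different reactions change the particle number by different amounts. They left open how the positions and heights depend on the parameters.

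The closest later work is by ben-Avraham, Dorosz and Pleimling [9]. They showed that (1) holds if the system relaxes completely after each step. They also observed that in certain networks φ depends only on a coarse-grained history, and argued that (1) holds when there are two coarse-grained states. Separately, it is known that a partially observed chain can look reversible without obeying detailed balance [10]. To our knowledge, no necessary and sufficient condition for (1) has been given, and the oscillations have not been derived.

We address both questions.

1. We prove that (1) holds for all protocols exactly when one symmetric bilinear form symmetrizes the observable part of the dynamics. Two coarse-grained states are not enough in general.
2. We classify all the models of Ref. [8]. Whenever one of the irreversible models violates (1), its ratio is infinite at some value of φ. This includes coalescence.
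3. We determine when deviations survive fast diffusion. In this limit we prove the conjecture of Ref. [8] for one species and one driven reaction, provided different particle numbers give different peaks.
4. We compute the shape of the oscillations.

Section II introduces the models and the steady-state properties that we need. Section III treats the observable, its distributions and their ratio. Section IV discusses the scope of the results. Two appendices contain the model-specific proofs.

## II. Models and steady states

Consider a Markov chain on $n$ configurations. The rate from $C$ to $C'$ is $Q_r(C,C')$, and the rows of $Q_r$ sum to zero. We assume that the rates are bounded rational functions of a parameter $r$ in an open interval $I$, and that the chain is irreducible for all $r\in I$. The stationary distribution $\pi_r$ is then positive and rational in $r$. As in Ref. [8], time is discrete. The transition matrix is $W_r=1+\Delta t\,Q_r$, with $\Delta t$ small enough to make its entries nonnegative.

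The models of Ref. [8] live on a ring of $L\ge3$ sites with at most one particle per site. A particle hops to each empty neighbor at rate $D>0$. The reactions are listed in Table I, and the driven parameter is $r=h$.

| Model | Annihilation, rate λ | Creation, rate $h$ | Eq. (1) holds for all protocols |
|---|---|---|---|
| 1 | $AA\to0A$ | $A0\to AA$ | always |
| 2 | $AA\to0A$ | $0\to A$ | iff $L=3$, or $L=4$ and $D=\lambda/3$ |
| 3 | $AA\to00$ | $0\to A$ | never |
| 4 | $AAA\to000$ | $0\to A$ | iff $L=3$ |
| 2′ | as in 2 | as in 2 | iff $L=3$ or $\varepsilon_h=\varepsilon_\lambda=1$ |
| 3′, 4′ | as in 3, 4 | as in 3, 4 | iff $\varepsilon_h=\varepsilon_\lambda=1$ |

*Table I. The models and their classification, proved in Appendix A. Primed models include the back reactions, at rates $\varepsilon_\lambda\lambda$ and $\varepsilon_hh$ with $0<\varepsilon_\lambda,\varepsilon_h\le1$.*

We count reactions involving several sites in both orientations. In models 1 and 2, each occupied neighbor therefore removes a particle at rate λ. In models 3 and 4, each full block of $k=2$ or $k=3$ consecutive sites is emptied at rate $2\lambda$. The empty configuration is inaccessible in models 1 and 2 and is omitted there.

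Two ways of grouping configurations will be important. First, put $C$ and $C'$ in the same **class** if $\pi_r(C)/\pi_r(C')$ is independent of $r$. In statistical language, the class is the minimal sufficient statistic of the family $\pi_r$ [11]. Let $m$ be the number of classes. For $C$ in class $a$,

$$\pi_r(C)=q_r(a)\,\mu(C),\tag{2}$$

where $q_r(a)$ is the probability of the class and μ does not depend on $r$.

Second, a **level** consists of all configurations with given particle number $N$. Here we allow any connected lattice and several species, in which case $N$ is a vector. Write $Q_r=DS+R_r$, where $S$ exchanges the contents of neighboring sites and $R_r$ describes reactions.

Let $\kappa_r(N,N')$ be the total reaction rate into level $N'$, averaged uniformly over level $N$. These rates define the **number chain**. We denote its stationary distribution by $p_r$ and its fluxes by $J_r(N,N')=p_r(N)\kappa_r(N,N')$.

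If $\mathcal P$ averages over levels, stationarity is equivalent to

$$\pi_rR_r\mathcal P=0,\qquad \pi_rS+D^{-1}\pi_rR_r(1-\mathcal P)=0.$$

Together with normalization, this linear system has a unique solution even at $D^{-1}=0$. The solution is therefore smooth in $(r,D^{-1})$. If level $N$ contains $n_N$ configurations, then

$$\ln\pi_r(C)=\ln[p_r(N)/n_N]+O(1/D).\tag{3}$$

The $r$-derivative of the error is also $O(1/D)$, uniformly on compact intervals.

For creation $0\to A$ and annihilation of $k\ge2$ particles,

$$\kappa_h(N,N+1)=h(L-N),\qquad \kappa_h(N,N-k)=\alpha_N=2\lambda L\binom Nk\Big/\binom Lk .\tag{4}$$

Balancing the flux across the cut between $N$ and $N+1$ gives

$$h(L-N)\,p_h(N)=\sum_{j=1}^{k}\alpha_{N+j}\,p_h(N+j),\tag{5}$$

where terms with $N+j>L$ are omitted. This recursion determines $p_h$.

For $L\ge2k-1$, the derivative $\psi_N=\partial_h\ln p_h(N)$ is strictly increasing in $N$. Indeed, by (5), $\psi_N+1/h$ is the average of $\psi_{N'}$ over $N<N'\le N+k$, with weights $\alpha_{N'}p_h(N')$. In particular $\psi_{L-1}<\psi_L$. Suppose that $\psi_{N+1}<\dots<\psi_L$. Moving the averaging window down by one adds a smallest value if $N+1\ge k$, and removes the largest if $N+k+1\le L$. At least one of these changes occurs, so $\psi_N<\psi_{N+1}$.

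## III. Transient fluctuations

### A. The observable

A protocol is a sequence $r_0,\dots,r_M$ in $I$. It is a linear ramp if the $r_i$ are equally spaced. The initial configuration has distribution $\pi_{r_0}$, step $i$ uses $W_{r_i}$, and

$$\phi=\sum_{i=0}^{M-1}\ln\frac{\pi_{r_i}(C_i)}{\pi_{r_{i+1}}(C_i)}.\tag{6}$$

The reversed process follows the same rules with the protocol $r_M,\dots,r_0$.

By (2), φ depends only on the class history $\mathbf a=(a_0,\dots,a_{M-1})$:

$$\phi(\mathbf a)=\ln q_{r_0}(a_0)+\sum_{i=1}^{M-1}\ln\frac{q_{r_i}(a_i)}{q_{r_i}(a_{i-1})}-\ln q_{r_M}(a_{M-1}).\tag{7}$$

This extends the observation of Ref. [9]. Our results rest on its converse. Call a protocol **resolving** if different class histories give different values of φ.

**Result 1.** *For each $M$, almost every protocol is resolving, and so is almost every linear ramp.*

For two histories, (7) gives

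$$\phi(\mathbf a)-\phi(\mathbf b)=\sum_{i=0}^M\chi_i(r_i),$$

where each $\chi_i$ is the logarithm of a rational function. This difference is real analytic, and there are finitely many pairs of histories. It therefore suffices to show that it vanishes on all linear ramps only if $\mathbf a=\mathbf b$.

We use a standard argument for functional equations of this type [12]. Suppose that $\sum_i\chi_i(x+iy)=0$ identically, where $i$ is the step index. Applying $\partial_x^{M-j}\partial_y^j$ at $y=0$ gives

$$\sum_{i=0}^M i^j\chi_i^{(M)}(x)=0,\qquad j=0,\dots,M.$$

The Vandermonde matrix is invertible, so each $\chi_i'$ is a polynomial. The logarithmic derivative of a rational function tends to zero at infinity, so each $\chi_i$ is constant.

Now $\chi_0=\ln[q_r(a_0)/q_r(b_0)]$ is constant only if $a_0=b_0$. Then $\chi_1=\ln[q_r(a_1)/q_r(b_1)]$, which forces $a_1=b_1$. Continuing in this way proves Result 1.

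### B. Probability distributions

Set $(f,g)=\sum_C\mu(C)f(C)g(C)$, and let $E_a$ be multiplication by the indicator of class $a$. We regard $q_r=\sum_aq_r(a)E_a$ as an operator and put $T_r=q_rW_r$. A history and a protocol define the word

$$w=E_{a_0}T_{r_1}E_{a_1}\cdots T_{r_{M-1}}E_{a_{M-1}}.$$

Its length is its number of factors $T$. We write $\bar w$ for the same factors in reverse order, and $[w]=(1,w1)$.

In the reversed process, the reversed history $\bar{\mathbf a}$ has the value $-\phi(\mathbf a)$. Multiplying transition matrices and using (7), we obtain

$$P_F(\mathbf a)=Z\,[w],\qquad e^{\phi(\mathbf a)}P_R(\bar{\mathbf a})=Z\,[\bar w],\qquad Z=\frac{q_{r_0}(a_0)}{\prod_{i=1}^{M-1}q_{r_i}(a_{i-1})}.\tag{8}$$

For a resolving protocol, these are the exact weights of the individual values of φ. If $w$ ends in $E_a$, then $W_r1=1$ and $\pi_rW_r=\pi_r$ give

$$\sum_b[wT_rE_b]=q_r(a)[w],\qquad \sum_b[E_bT_r\bar w]=q_r(a)[\bar w].\tag{9}$$

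The distributions simplify when diffusion is fast and reactions during the protocol are rare, the regime in which the oscillations of Ref. [8] become pronounced. Let $r_i=r(i/M)$ for a continuous nondecreasing ramp $r(u)$. By the **fast-diffusion limit** we mean

$$D\to\infty,\qquad M\to\infty,\qquad \tau=M\Delta t\to0$$

on a fixed lattice.

By (3) and its derivative, replacing $\pi_r$ with $p_r$ changes φ by $O(1/D)$, uniformly in $M$ and in the trajectory. Consider a trajectory with no reaction, and one with a single reaction $N\to N'$ at parameter value $r$. Their limiting values are, respectively,

$$\phi_N=\ln\frac{p_{r(0)}(N)}{p_{r(1)}(N)},\qquad \phi_{NN'}(r)=\ln\frac{p_{r(0)}(N)\,p_r(N')}{p_r(N)\,p_{r(1)}(N')}.\tag{10}$$

Thus $P_F$ has peaks at the $\phi_N$, with limiting weights $p_{r(0)}(N)$.

Pure diffusion preserves the uniform distribution on each level, and the probability of any reaction is $O(\tau)$. A single reaction $N\to N'$ at step $i$ therefore has probability $\Delta t\,[p_{r(0)}(N)\kappa_{r_i}(N,N')+o(1)]$, uniformly in $i$. Two or more reactions have probability $O(\tau^2)$. Summing over $i$ shows that, away from the peaks, $P_F/\tau$ converges weakly to

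$$\nu(\phi)=\sum_{N\ne N'}\int_0^1du\;\frac{p_{r(0)}(N)}{p_{r(u)}(N)}\,J_{r(u)}(N,N')\;\delta\big(\phi-\phi_{NN'}(r(u))\big).\tag{11}$$

The same argument applies to the reversed process. By (10), $e^\phi P_R(-\phi)/\tau$ converges to the distribution $\bar\nu$ obtained from (11) by replacing $J(N,N')$ with $J(N',N)$.

| $N$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $-\phi_N$, from (5) and (10) | −1.79 | −0.74 | 0.50 | 1.93 | 3.52 |
| Peaks reported in [8] at $D=5$ | −1.63 | −0.61 | 0.60 | 2.02 | 3.64 |

*Table II. Model 3 with $L=8$, $\lambda=1$ and $h$ driven from 0.2 to 1.4. The first row is evaluated by hand, with the sign convention of the Appendix of Ref. [8]. The comparison is only illustrative: Ref. [8] does not specify how pairs are counted, and the agreement is poorer if each pair is counted once.*

### C. Fluctuation ratios at any diffusion rate

Define the deviation $\sigma(\phi)=\ln[P_F(\phi)/P_R(-\phi)]-\phi$. For a resolving protocol, (8) gives

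$$\sigma(\phi(\mathbf a))=\ln\frac{[w]}{[\bar w]}\tag{12}$$

unless both weights vanish. Deviations belonging to different histories therefore cannot cancel.

Let $V$ be the smallest space of functions that contains the constants and is invariant under all $E_a$ and $Q_r$.

**Result 2.** *The following statements are equivalent.*

*(a) Equation (1) holds for every protocol.*

*(b) For one $M\ge2(n-m)+2$, it holds on a set of protocols of positive Lebesgue measure.*

*(c) There is a symmetric bilinear form $B$ on $V$, independent of $r$, such that for all $a$, $r$ and $f,g\in V$,*

$$B(1,f)=(1,f),\qquad B(E_af,g)=B(f,E_ag),\qquad B(q_rQ_rf,g)=B(f,q_rQ_rg).\tag{13}$$

Both $q_r$ and its inverse are combinations of the $E_a$. We may therefore use $T_r$ in place of $Q_r$ in the definition of $V$, and in place of $q_rQ_r$ in (13).

If (c) holds, then $[w]=B(1,w1)=B(\bar w1,1)=[\bar w]$. Summing (8) over histories with equal φ gives (a). Clearly (a) implies (b).

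Now assume (b). By Result 1 and (8), $[w]=[\bar w]$ for words of length $M-1$ on a parameter set of positive measure. Both sides are rational, so the equality holds identically. By (9) it also holds for all shorter words. The remaining construction follows the realization theory of weighted automata and hidden Markov chains [13].

Let $V_j$ be the span of the functions $w1$ with $w$ of length at most $j$. Then $\dim V_0=m$, and the dimension increases strictly until $V_j=V$. Hence $V=V_{n-m}$. For linear combinations $u,v$ of words of length at most $n-m$, define

$$B(u1,v1)=[\bar uv]=[\bar vu].$$

The first expression depends on $v$ only through $v1$, and the second depends on $u$ only through $u1$. So $B$ is well defined and symmetric, and $B(u1,f)=(1,\bar uf)$ for all $f\in V$. Taking $u=\sum_aE_a$ gives the first condition in (13). For $O=E_a$ or $O=T_r$,

$$B(u1,Ov1)=[\bar uOv]=[\bar vOu]=B(v1,Ou1),$$

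because the words involved have length at most $2(n-m)+1\le M-1$. This proves (c).

The choice $B(f,g)=(f,g)$ corresponds to detailed balance. If every class is a single configuration, the first two conditions force this choice, and (1) is then *equivalent* to detailed balance. Detailed balance up to a reflection of the configurations [14] gives another solution of (13). Model 2 with $L=4$ and $D=\lambda/3$ is of neither type. It has one-way transitions and its classes do not form a Markov chain, yet it obeys (1) exactly (Appendix A).

Two classes do not suffice for (1), contrary to the general claim in Ref. [9]. Take a one-way cycle of six states with types $A,A,B,A,B,B$. Let the exit rate be $r$ from type $A$ and 1 from type $B$. This network meets the hypotheses of that claim, and its classes are the two types. The history $ABAB$ is possible while $BABA$ is not, so (12) is infinite for $M=4$.

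The example also works in the continuous-time setting of Ref. [9], where $W_r=e^{\Delta tQ_r}$. Result 1 and Eq. (12) are unchanged. The forward weight is of order $\Delta t^3$ and the reversed weight is $O(\Delta t^4)$, so (1) fails for small $\Delta t$.

A simple test for failure follows from (8) and (9). Let $F_r(a,b)$ be the stationary flux from class $a$ to class $b$.

**Current test.** *If $F_r(a,b)-F_r(b,a)$ is not identically zero, then (1) fails for every $M\ge2$ and almost every linear ramp. If the flux goes only from $a$ to $b$, then $\sigma=+\infty$ at some value of φ.*

Indeed, for a resolving ramp, (1) implies $[w]=[\bar w]$ for every history. Repeated use of (9) reduces this to $F_{r_1}(a,b)=F_{r_1}(b,a)$, which holds for only finitely many $r_1$. For a one-way flux, every history starting with $a,b$ has $[\bar w]=0$, while some such history has $[w]>0$. The test also applies to currents between unions of classes, since these are sums of currents between classes.

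Appendix A combines this test with Result 2 to prove the following.

**Result 3.** *The last column of Table I holds for all $L\ge3$ and $D,\lambda>0$. In every case not listed there, (1) fails for each $M\ge2$ and almost every linear ramp. For models 2, 3 and 4, the ratio is then infinite at some value of φ.*

### D. Fluctuation ratios for fast diffusion

A histogram does not resolve individual values of φ. If we take the fast-diffusion limit first and then shrink the bins, the deviation between the peaks is $\sigma_\infty=\ln(\nu/\bar\nu)$.

**Result 4.** *If the number chain obeys detailed balance for all $r$, then $\nu=\bar\nu$ for every ramp. Conversely, suppose that it does not, and that no two of the functions $p_r(N)$ are proportional. Then $\nu\ne\bar\nu$ away from the peaks for some ramp, and (1) fails at all but finitely many values of $D$.*

The non-proportionality assumption holds whenever the peaks $\phi_N$ are distinct for at least one ramp.

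The first statement follows from (11). For the converse, apply Result 1 to the number chain with $M=2$. We can choose a resolving protocol $r(0)<r_*<r(1)$ and two levels with $J_{r_*}(N,N')\ne J_{r_*}(N',N)$. The point $\phi_{NN'}(r_*)$ differs from all peaks and from all other one-reaction values at $r_*$. Let the ramp stay at $r_*$ for a fraction $1-\eta$ of its duration. The weight of $\nu-\bar\nu$ at this point is then a nonzero constant plus $O(\eta)$.

For finite $D$, consider the net current between these two levels, and the functions $\partial_r\ln[\pi_r(C)/\pi_r(C')]$ for $C,C'$ in different levels. All are rational in $(r,D)$, and by (3) none is identically zero. Except for finitely many $D$, the levels are therefore unions of classes and carry a current. The current test completes the proof.

This gives a precise form of the conjecture of Ref. [8]. Consider one species, with reactions involving at most $\ell$ sites. Let $r$ be the rate of one reaction, which has $|\Delta N|=j>0$, and keep the other rates fixed.

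- If all number-changing reactions have $|\Delta N|=j$, the number chain is a birth-death chain and obeys detailed balance.
- Suppose another reaction has $|\Delta N|=j'\notin\{0,j\}$, and the lattice is large enough to have a level with $\ell\le N\le L-\ell-jj'$. Detailed balance would require reactions of both signs for both step sizes. These all have positive rates on levels between $\ell$ and $L-\ell$. Consider the cycle from $N$ with $j'$ steps $+j$ followed by $j$ steps $-j'$. Its product of rates increases strictly with $r$ in one orientation and is constant in the other. Detailed balance requires equal products [15], so it fails.

Under the non-proportionality assumption, deviations therefore survive exactly when the step sizes differ.

The two resolutions also explain the behavior of model 2. Outside the cases in Table I, its individual values of φ violate (1) infinitely strongly. Its number chain is a birth-death chain, so the violations cancel within bins when diffusion is fast.

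We now compute $\sigma_\infty$ for the rates (4), with $L\ge2k-1$ and the linear ramp $h=\bar h+v\,\Delta h$, where $|v|\le\frac12$ and $\Delta h>0$. Since $\psi_N$ increases with $N$, the peaks $\phi_N=-\int\psi_N\,dh$ are strictly ordered. Moreover, $\phi_{XY}(h)$ moves strictly monotonically from $\phi_Y$ to $\phi_X$ along the ramp.

The interval $\phi_{N+1}<\phi<\phi_N$ thus receives contributions only from reactions $e=(X\to Y)$ that cross the cut between $N$ and $N+1$. These are one creation and at most $k$ annihilations. Put $d_e=\psi_Y-\psi_X$ and $H_e=J_h(X,Y)/|d_e|$. Equation (11) gives

$$\sigma_\infty(\phi)=\ln\frac{\sum_e\big[H_e\,p_{h(0)}(X)/p_h(X)\big]_{\phi_{XY}(h)=\phi}}{\sum_e\big[H_e\,p_{h(0)}(Y)/p_h(Y)\big]_{\phi_{YX}(h)=\phi}}.\tag{14}$$

Each term is evaluated at the unique $h$ solving the indicated equation. Together with (5), this determines the oscillations for any ramp amplitude.

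For a weak ramp,

$$\phi_{XY}(\bar h+v\Delta h)=\tfrac12(\phi_X+\phi_Y)+v\,d_e\Delta h+O(\Delta h^2).$$

From here on, coefficients are evaluated at $\bar h$ and primes denote $\partial_h$. Define $v_e$ by $v_ed_e\Delta h=\phi-\frac12(\phi_X+\phi_Y)$. The numerator of (14) is evaluated at $v=v_e+O(\Delta h)$ and the denominator at $v=-v_e+O(\Delta h)$. To first order their terms are

$$H_e+\Delta h\big[v_eH_e'-(\tfrac12+v_e)\psi_XH_e\big],\qquad H_e-\Delta h\big[v_eH_e'+(\tfrac12-v_e)\psi_YH_e\big].$$

The difference is $\Delta h\,H_e(2v_e\beta_e+d_e/2)$, where

$$\beta_e=\partial_h\ln\kappa_h(X,Y)-\frac{d_e}{2}-\frac{d_e'}{d_e}.$$

The sum $\sum_eH_ed_e$ is the net flux across the cut, which vanishes. Hence

$$\sigma_\infty(\phi)=\sum_es_e\Big[\phi-\frac{\phi_X+\phi_Y}{2}\Big]+O(\Delta h^2),\qquad s_e=\frac{2H_e\beta_e}{d_e\sum_{e'}H_{e'}}.\tag{15}$$

To first order, the deviation is linear between successive peaks.

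Finally let $L\to\infty$ with $N/L\to\rho\in(0,1)$. Appendix B shows that $\ln[p_h(N+1)/p_h(N)]$ converges, with two $h$-derivatives, to the solution θ of

$$h(1-\rho)=2\lambda\rho^k\sum_{j=1}^ke^{j\theta}.\tag{16}$$

The dominant peaks lie at the stationary density, where $\bar h(1-\rho)=2\lambda k\rho^k$ and $\theta=0$. At $\theta=0$, the first two derivatives of $\ln\sum_je^{j\theta}$ are $(k+1)/2$ and $(k^2-1)/12$. Differentiating (16) at fixed ρ therefore gives

$$\theta'=\frac{2}{(k+1)\bar h},\qquad -\frac{\theta''}{\theta'}=\frac{4k+2}{3(k+1)\bar h}.$$

The creation has $d_e\to\theta'$. Each of the $k$ annihilations has $d_e\to-k\theta'$ and carries a fraction $1/k$ of the creation flux. In both cases $\beta_e\to(7k+2)/[3(k+1)\bar h]$.

It follows that the creation has $s_e\to k(7k+2)/[3(k+1)]$, and each annihilation has $-k^{-3}$ times this value. The peaks become locally equidistant, so the $k$ annihilation midpoints in (15) average to the creation midpoint. Summing the terms gives our last result.

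**Result 5.** *In the fast-diffusion limit, to first order in $\Delta h$, and then for $L\to\infty$ at the stationary density,*

$$\sigma_\infty(\phi)=\frac{(k-1)(7k+2)}{3k}\Big[\phi-\frac{\phi_N+\phi_{N+1}}2\Big],\qquad \phi_{N+1}<\phi<\phi_N.\tag{17}$$

*This sawtooth has period $\dfrac{2}{k+1}\dfrac{\Delta h}{\bar h}$ and extreme values $\pm\dfrac{(k-1)(7k+2)}{3k(k+1)}\dfrac{\Delta h}{\bar h}$.*

The slope is $8/3$ for pair annihilation and $46/9$ for triplet annihilation. It is unchanged when the forward and reversed processes are exchanged. Because it is positive, the deviation is largest just to the left of each peak of the distribution and smallest just to the right. This is the ordering in all five rows of Table II of Ref. [8], although the ramp used there is not weak.

## IV. Discussion

For a generic protocol, φ records the whole history of the classes. The Crooks relation is therefore a statement about the reversibility of that history, and (13) is its exact algebraic form. This explains why the relation can survive one-way transitions, and why it can fail with only two classes.

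The oscillations found by Dorosz and Pleimling come from currents in the number chain. In the fast-diffusion limit, their positions follow from (10) and their heights from (14). The slope in (17) depends only on $k$. It is also independent of the spatial dimension, since another regular lattice changes only the prefactor of $\alpha_N$.

Results 1–3 are exact at finite size and finite rates, but concern fully resolved values of φ. The resolution needed can grow exponentially with $M$. Result 5 concerns histograms and holds in the stated order of limits. We have not computed the rounding of the teeth at finite $D$, or their fate when many reactions occur during the protocol. It also remains open whether the non-proportionality assumption can be dropped for general one-species schemes on large lattices.

## Appendix A: Proof of the classification

Since $\pi_h$ is rational, we may distinguish classes by taking $h\to0$ or $h\to\infty$, whatever the interval $I$. Translates of a configuration belong to the same class.

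**Detailed balance.** Model 1 is reversible with weights $(h/\lambda)^N$. The primed models with $\varepsilon_h=\varepsilon_\lambda=1$ have symmetric rates. For $L=3$, the rates of filling and emptying a site in models 2 and 2′ depend only on $N$, so these models are reversible too.

**Small $h$ in models 2, 3 and 4.** As $h\to0$, diffusion keeps all probabilities within a level of the same order. Let $P(N)$ be the probability of level $N$. The upward flux across a cut is $h(L-N)P(N)$. The downward flux from a level is of order its probability whenever the level permits annihilation.

Balancing these fluxes gives $P(N+1)\asymp hP(N)$ for $N\ge1$ in model 2. In models 3 and 4 it gives the same relation for $N\ge k-1$, and $P(k)\asymp hP(N)$ for $N<k$. Thus $\pi_h(C)\asymp h^{\omega(C)}$, with

$$\omega=N-1\ \ \text{(model 2)},\qquad \omega=\max(N-k+1,0)\ \ \text{(models 3, 4)}.$$

The exponent ω is constant on classes.

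**Models 3 and 4.** No transition raises ω by more than one. Annihilation on the full ring lowers it by $\min(k,L-k+1)$, which is at least two if $L\ge k+1$. This is a one-way flux.

Only model 4 with $L=3$ remains. Here $N$ follows the cycle $0\to1\to2\to3\to0$, whose first three rates are proportional to $h$. The classes are $a=\{N\le2\}$ and the full configuration $b$.

On functions of $N$, we have $E_aQ_hE_a=hK$ with $K$ constant, and $V$ is spanned by $1_b$ and the $K^i1_a$. Define

$$B(K^i1_a,K^j1_a)=(1_a,K^{i+j}1_a),\qquad B(1_b,1_b)=1,\qquad B(1_b,K^i1_a)=0.$$

This is well defined for the same reason as in Section III C. Only the symmetry of $q_hQ_h$ between the two blocks needs checking. For $f\in V$ supported in $a$,

$$B(q_hQ_h1_b,f)=-q_h(a)\,h\,(1_a,Kf)=B(1_b,q_hQ_hf).$$

The first equality uses $Q_h1=0$, and the second uses stationarity. Hence (13) holds.

**Model 2 with $L\ge4$.** The levels are unions of classes. If level 2 contains more than one class, one of them contains no adjacent pair. That class is entered from level 1 and has no transition back, which gives a one-way flux. Suppose therefore that level 2 is a single class.

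As $h\to\infty$, balance across the cuts shows that a configuration with $j$ holes has probability $O(h^{-j})$. Put $c(C)=\lim h^j\pi_h(C)$, which equals 1 on the full ring. Stationarity gives

$$j\,c(C)=\sum_{C'}c(C')\,Q_h(C',C),$$

where $C'$ has $j-1$ holes. The last particle removed must have been at an end of a gap. Substitution then shows that $c(C)=\prod(2\lambda)^\ell/\ell!$, where the product runs over the gap lengths $\ell$.

Let $s=L-2$, and let $x_\ell$ be the probability of a two-particle configuration with gaps $\ell$ and $s-\ell$. Since level 2 is one class, $x_\ell=\binom s\ell x_0$ for all $h$. Let $u$ be the probability of a one-particle configuration. As $h\to0$, stationarity gives, up to $O(h^2)$,

$$hu+D(x_{\ell-1}-2x_\ell+x_{\ell+1})=0\quad(0<\ell<s),\qquad hu+D(x_1-x_0)=\lambda x_0.$$

The second differences of $\binom s\ell$ must therefore be constant and negative. For $s\ge5$, the first one is $(s^2-5s+2)/2>0$. For $s=4$, they are $-1,-4,-1$. For $s=3$ the equations force $D=\lambda/4$, and for $s=2$ they force $D=\lambda/3$.

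Take $L=5$ and $D=\lambda/4$. Let $y$ and $z$ be the probabilities of $AAA00$ and $AA0A0$. With $x_1=3x_0$, exact balance at $A0000$, $AA000$ and $A0A00$ gives

$$2hu=\lambda x_0,\qquad 2\lambda y=3hx_0,\qquad z=2y.$$

To leading order as $h\to0$, the flux into $AAA00$ is $5hx_0+2Dz=\frac{13}{2}hx_0$. The flux out is $(4\lambda+2D)y=\frac{27}{4}hx_0$. This is a contradiction.

Take $L=4$ and $D=\lambda/3$. Level 2 consists of adjacent and opposite pairs, which we list in this order. On translation-invariant functions, the blocks of $Q_h$ involving this level are

$$Q_{12}=(2h,\;h),\quad Q_{32}=(2\lambda,\;2\lambda),\quad Q_{21}=\begin{pmatrix}2\lambda\\0\end{pmatrix},\quad Q_{23}=\begin{pmatrix}2h\\2h\end{pmatrix},$$

$$Q_{22}=\frac\lambda3\begin{pmatrix}-8&2\\4&-4\end{pmatrix}-2h\,\mathbb 1 .$$

Also $Q_{34}=h$ and $Q_{43}=8\lambda$. The stationary state gives the same total probability $x$ to both kinds of pair, with $P(1)=2\lambda x/(3h)$, $P(3)=hx/\lambda$ and $P(4)=hP(3)/(8\lambda)$. The classes are thus the four levels.

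Let $B$ be block diagonal, with entry 1 on levels 1, 3 and 4, and with the block

$$G=\frac16\begin{pmatrix}2&1\\1&2\end{pmatrix}$$

on level 2. Then $(1,1)G=(\frac12,\frac12)$, and

$$2x\,GQ_{21}=P(1)Q_{12}^{\mathsf T},\qquad 2x\,GQ_{23}=P(3)Q_{32}^{\mathsf T},\qquad GQ_{22}=-\frac\lambda3\begin{pmatrix}2&0\\0&1\end{pmatrix}-2hG.$$

Together with $P(3)Q_{34}=P(4)Q_{43}$, these identities prove (13).

**Models 3′ and 4′ with $\varepsilon_h\varepsilon_\lambda<1$.** As $h\to\infty$, $\pi_h$ tends to $\pi_\infty\propto\varepsilon_h^{-N}$. At $h=0$, the dynamics is irreducible and reversible on each residue class of $N$ modulo $k$. Hence $\pi_0:=\lim_{h\to0}\pi_h$ equals $c_{N\bmod k}\,\zeta^N$, where $\zeta=\varepsilon_\lambda^{1/k}$.

Sum the net currents $N\to N+1$ over all $N\equiv j \pmod k$. To first order in $h$, the result is $hA_j(c_j-\varepsilon_h\zeta c_{j+1})$ with $A_j>0$. Stationarity makes it independent of $j$, so the $k$ brackets have the same sign. Their sum is $(1-\varepsilon_h\zeta)\sum_jc_j>0$, so all are positive.

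Consequently $\pi_0/\pi_\infty$ decreases strictly with $N$, and the levels are unions of classes. The current from level 0 to level 1 is positive for small $h$, so the current test applies.

**Model 2′ with $L\ge4$ and $\varepsilon_h\varepsilon_\lambda<1$.** Again $\pi_\infty\propto\varepsilon_h^{-N}$. The empty configuration always has $\varepsilon_h$ times the probability of a one-particle configuration, and $\pi_0\propto\varepsilon_\lambda^N$ for $N\ge1$. Thus $\pi_0/\pi_\infty\propto(\varepsilon_h\varepsilon_\lambda)^{\max(N,1)}$, and level 2 is a union of classes.

Write $Q_h=hQ^{(1)}+Q^{(0)}$, and let $U$ count adjacent occupied pairs. Summing over sites gives

$$Q^{(1)}U=2N-2(1+\varepsilon_h)U,\qquad \frac{\pi_\infty Q^{(0)}}{\pi_\infty}=\gamma\,Q^{(1)}U,\qquad \gamma=\frac{\lambda(1-\varepsilon_h\varepsilon_\lambda)}{\varepsilon_h}>0.$$

Since $Q^{(1)}$ is irreducible and reversible for $\pi_\infty$, first-order perturbation theory yields

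$$\pi_h/\pi_\infty=1-\gamma\,(U-\langle U\rangle_\infty)/h+O(h^{-2}).$$

So $U$ is constant on classes. The current from adjacent to non-adjacent two-particle configurations is $2LD\,[\pi_h(AA0\cdots0)-\pi_h(A0A0\cdots0)]$. It is nonzero for large $h$, and the current test completes the classification.

## Appendix B: The large-$L$ limit of the number chain

Put $y_X=\alpha_Xp_h(X)$ and $c_X=\alpha_X/[h(L-X)]$. For $k\le X<L$, Eq. (5) becomes

$$y_X=c_X\sum_{j=1}^ky_{X+j}.$$

The vector $\xi_X=(y_{X+1},\dots,y_{X+k-1})/y_X$ therefore obeys $\xi_X=\Phi(\xi_{X+1},c_X)$, where Φ is the projective action of a primitive nonnegative companion matrix.

On the range $|X-N|\le4\sqrt L$, the coefficients $c_X$ converge uniformly, with their $h$-derivatives, to $c=2\lambda\rho^k/[h(1-\rho)]$. The recursion gives

$$c_X\le y_X/y_{X+1}\le c_X(1+1/c_{X+1}),$$

so on this range $\xi_X$ stays in a fixed compact convex set of positive vectors. Also, $y_X/y_L$ is a polynomial in $1/h$ of degree at most $L$ with nonnegative coefficients. Hence $\xi_X'=O(L)$ and $\xi_X''=O(L^2)$.

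By the Perron–Frobenius theorem, the iterates of $\Phi(\cdot,c)$ converge on this compact set to a unique fixed point, and their derivatives tend uniformly to zero. For large $L$, a fixed number of consecutive steps of the actual recursion therefore contracts by at least a factor two.

Start at the upper end of the range and iterate downward. After $\sqrt L$ steps, ξ is within $o(1)$ of the fixed point and stays there. Its derivative $\xi'$ obeys an affine recursion with the same contraction, whose coefficients now converge to their fixed-point values. Another $\sqrt L$ steps remove the initial error $O(L)$. The same argument then applies to $\xi''$, whose initial error is $O(L^2)$.

Thus ξ, $\xi'$ and $\xi''$ converge to the fixed point and its derivatives for all $X$ within a bounded distance of $N$. The fixed point is $(e^\theta,\dots,e^{(k-1)\theta})$, with $c\sum_{j=1}^ke^{j\theta}=1$. Since $\alpha_{X+1}/\alpha_X$ is independent of $h$ and tends to one, this proves the convergence stated at Eq. (16).
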